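\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{redthm}{Reducible Theorem}
\newtheorem*{lensthm}{Lens Theorem}
\newtheorem*{hypthm}{Hyperbolic Theorem}
\newtheorem*{sfsthm}{Small SFS Theorem}
\newtheorem*{torthm}{Toroidal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\arctanh}{arctanh}

\title[Small rational genus]{A short proof of the classification of knots with small rational genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calegari and Gordon classified the knots in closed orientable $3$-manifolds whose rational genus is below $1/402$. We give a short proof of their classification. It keeps their constants $1/12$ and $1/24$ for reducible manifolds and lens spaces, and improves $1/402$ to $1/80$. We decompose the exterior of the knot instead of the ambient manifold. Most of the case analysis then reduces to one inequality for surfaces in Seifert fiber spaces and to linear algebra in $\Z^2$.
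\end{abstract}

\maketitle

\section{Introduction}

Suppose that a knot $K$ has finite order in the homology of a $3$-manifold $M$. Its exterior then contains an oriented surface $S$ whose boundary runs $p>0$ times along $K$. The \emph{rational genus} $\|K\|$ is the infimum of $-\chi(S)/2p$ over such surfaces, where disks and spheres are not counted. The core of a Dehn filling far from the rational longitude has small rational genus, so this invariant takes arbitrarily small positive values.

Calegari and Gordon \cite{CG} proved that below a universal threshold, $K$ must sit in one of a few standard positions in the geometric decomposition of $M$. Their proof starts from $M$. It studies the graphs in which $S$ meets six kinds of auxiliary surface, treats torus bundles and several Seifert fiber spaces individually, and wraps $S$ around the singular locus of a cone manifold. Later work on rational genus, such as \cite{NW,GLL}, concerns other questions, and we know of no second proof of the classification.

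The aim of this paper is to give a short one. We start from the JSJ decomposition of the exterior of $K$, and fill the piece next to $K$. If that piece is hyperbolic, an area estimate shows that the meridian is long, so $K$ is a short geodesic. If it is Seifert fibered, then $K$ is a fiber. What remains is that the filled piece may be a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. Each of these is settled in a few lines by the inequality of Lemma~\ref{seifert}. One graph lemma survives, and it is used only for the theorems with constants $1/12$ and $1/24$. No Scharlemann cycles, wrapped surfaces or relative versions of the classification are needed.

In \S\ref{surfaces} we fix definitions and prove the inequality just mentioned. The graph lemma is in \S\ref{graphs}, and the hyperbolic estimate is in \S\ref{hyperbolic}. The theorems are deduced in \S\ref{general}.

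\subsection{Statement of results}

We use the terminology of \cite{CG}. A \emph{cable} of a knot $K_0$ is a simple closed curve on $\partial N(K_0)$ which is essential in $N(K_0)$. Thus every knot is a cable of itself. A \emph{Margulis tube} is an embedded tube of radius at least $0.531$ about a simple closed geodesic of length at most $0.162286$. Knots are considered up to isotopy. In the few manifolds with several Seifert fibrations, ``fiber'' refers to one of them. We do not count $S^1\times S^2$ as a lens space.

The classification consists of the following five theorems. In \cite{CG} the last three have $1/402$ in place of $1/80$.

\begin{redthm}
Every knot $K$ in a compact reducible $3$-manifold $M$ satisfies one of the following:
\begin{enumerate}
\item $\|K\|\ge 1/12$; or
\item $K$ lies in a connected summand $M'$ of $M$ such that $M'$ is irreducible or $(M',K)=(\RP^3,\RP^1)\#(\RP^3,\RP^1)$.
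\end{enumerate}
\end{redthm}

\begin{lensthm}
Every knot $K$ in a lens space $M$ satisfies one of the following:
\begin{enumerate}
\item $\|K\|\ge 1/24$; or
\item some Heegaard torus contains $K$; or
\item $M=L(4k,2k-1)$ for some $k$, and $K$ is a non-separating, orientation-preserving curve on a Klein bottle in $M$.
\end{enumerate}
\end{lensthm}

\begin{hypthm}
Every knot $K$ in a closed hyperbolic $3$-manifold satisfies one of the following:
\begin{enumerate}
\item $\|K\|\ge 1/80$; or
\item $K$ is trivial; or
\item $K$ is a cable of the core of a Margulis tube.
\end{enumerate}
\end{hypthm}

\begin{sfsthm}
Suppose that $M$ is atoroidal and is Seifert fibered over $S^2$ with three exceptional fibers. Every knot $K$ in $M$ satisfies one of the following:
\begin{enumerate}
\item $\|K\|\ge 1/80$; or
\item $K$ is trivial; or
\item $K$ is a cable of one of the three exceptional fibers; or
\item $M$ is a prism manifold, and $K$ is a fiber of its fibration over $\RP^2$ with at most one exceptional fiber.
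\end{enumerate}
\end{sfsthm}

\begin{torthm}
Suppose that $M$ is closed, irreducible and toroidal. Every knot $K$ in $M$ satisfies one of the following:
\begin{enumerate}
\item $\|K\|\ge 1/80$; or
\item $K$ is trivial; or
\item in some hyperbolic JSJ piece $N$ of $M$, the knot $K$ is a cable of the core of a Margulis tube or lies on $\partial N$; or
\item in some Seifert fibered JSJ piece $N$ of $M$,
\begin{itemize}
\item[(A)] $K$ is an ordinary fiber, is a cable of an exceptional fiber, or lies on $\partial N$, or
\item[(B)] $K$ is a fiber of a twisted circle bundle over the M\"obius band embedded in $N$; or
\end{itemize}
\item $M$ is a torus bundle with Anosov monodromy, and $K$ lies on a fiber.
\end{enumerate}
\end{torthm}

\subsection{Sources of the arguments}

No result of \cite{CG} is assumed, but several of its ideas are reused. These include good surfaces, the counting of parallel arcs and of horizontal surfaces, and the use of thin position in lens spaces. The M\"obius band in Lemma~\ref{band} goes back to Gordon and Litherland \cite{GL}. For knots with hyperbolic exterior, a cusp estimate is already sketched in \cite[\S4.6]{CG}, with constant $1/50$, as an alternative to wrapping. Proposition~\ref{margulis} adapts it to a JSJ piece, using more elementary bounds. Filling the outermost JSJ piece is a familiar method in Dehn surgery; see \cite{Gordon,Lackenby2,McCoy}. What is new here is its use to replace the case analysis of \cite{CG}, chiefly in Proposition~\ref{structure} and \S\ref{toroidal}.

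Besides standard $3$-manifold topology and Thurston's hyperbolization theorem, we quote Gabai's thin position lemma, the Hodgson--Kerckhoff filling theorem, and Adams's elementary bound on cusp area. Versions of the first two are also inputs to the original proof.

\section{$p$-Seifert surfaces}\label{surfaces}

\subsection{Definitions}

Our $3$-manifolds are compact, connected and orientable, and our knots have finite order in homology. We write $X=M-\inte N(K)$ for the exterior of $K$ and $\mu$ for its meridian. A dot denotes algebraic intersection number on a torus. For a compact surface $S$, let $x(S)$ be the sum of $-\chi$ over the components with $\chi<0$. We abbreviate $x(S)$ to $x$.

\begin{definition}
For $p\ge1$, a \emph{$p$-Seifert surface} for $K$ is a properly embedded oriented surface $S\subset X$ with $\partial S\subset\partial N(K)$ and $|\partial S\cdot\mu|=p$. We set $\|K\|=\inf x(S)/2p$, over all $p$ and $S$. We call $S$ \emph{good} if it is connected and incompressible, and its boundary curves are essential and coherently oriented on $\partial N(K)$.
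\end{definition}

\begin{lemma}\label{good}
If $\|K\|<r$, then $K$ has a good $p$-Seifert surface with $x<2rp$.
\end{lemma}

\begin{proof}
Take any $p$-Seifert surface satisfying the inequality. Cap off its inessential boundary curves, join adjacent oppositely oriented boundary curves by annuli, compress as far as possible, and discard closed components. These moves preserve $p$ and do not increase $x$. Each remaining component $S_i$ is a good $p_i$-Seifert surface, and $\sum p_i=p$. Choose one with $x(S_i)/p_i$ least.
\end{proof}

So the bounds $\|K\|<1/12$, $1/24$ and $1/80$ give good surfaces with $p>6x$, $p>12x$ and $p>40x$ respectively.

\begin{lemma}\label{prime}
There is a decomposition $M=M'\#M''$ with $K\subset M'$, such that in $M'$ the knot has irreducible exterior and rational genus at most $\|K\|$. If $M$ is closed and irreducible, $K$ is non-trivial and $\|K\|<1/2$, then $X$ is irreducible.
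\end{lemma}

\begin{proof}
Let $X'$ be the prime summand of $X$ containing $\partial N(K)$. It is irreducible because it has boundary. Put $M'=X'\cup N(K)$. Surgery along the summing sphere moves any $p$-Seifert surface into $X'$ without increasing $x$.

For the second claim, suppose that $X$ is reducible. Then $M'=S^3$. Take a good surface in $X'$ with $x<p$. Being connected and non-separating, it generates $H_2(X',\partial X')\cong\Z$, so $p=1$. It therefore has one boundary curve and $x=0$. So it is a disk, and $K$ is trivial.
\end{proof}

\subsection{Seifert fiber spaces and JSJ tori}\label{background}

Let $Q$ denote the orientable twisted $I$-bundle over the Klein bottle. We recall some standard facts; see \cite[Chapters 1 and 2]{Hatcher} and \cite[Chapter VI]{Jaco}.

A Seifert fiber space with non-empty boundary is irreducible, and its boundary is incompressible unless it is a solid torus. Every connected essential two-sided surface in it is isotopic to a vertical or a horizontal one. Its fibration is unique up to isotopy, and its base orbifold $\mathcal B$ satisfies $\chi(\mathcal B)\le-1/6$, with three exceptions.
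\begin{itemize}
\item A solid torus fibers over a disk with at most one cone point.
\item The fibrations of $T^2\times I$ are products over an annulus.
\item $Q$ has two fibrations. One is the twisted circle bundle over the M\"obius band, and the other has base a disk with two cone points of order $2$. Their fiber slopes $\lambda$ and $\lambda'$ on $\partial Q$ satisfy $|\lambda\cdot\lambda'|=1$. Every class in the kernel of $H_1(\partial Q)\to H_1(Q)$ is a multiple of $\lambda$.
\end{itemize}

A family of disjoint incompressible tori cuts an irreducible manifold into \emph{pieces}. The family is the JSJ family if it satisfies the following two conditions \cite[\S1.6]{AFW}.
\begin{itemize}
\item[(J1)] Each piece is Seifert fibered or hyperbolic of finite volume, and no piece is $T^2\times I$.
\item[(J2)] If a torus has Seifert pieces on both sides, then the two fiber slopes on it differ, whichever fibrations are chosen.
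\end{itemize}

Suppose that $M$ is closed, and that $X$ is irreducible and is not a solid torus. Then $\partial X$ is incompressible. By the JSJ and hyperbolization theorems, $X$ has a family of tori satisfying (J1) and (J2). We call the piece containing $\partial X$ the \emph{outer piece}.

\subsection{Surfaces in Seifert pieces}

Keep these hypotheses, and let $S$ be a good $p$-Seifert surface. Since its boundary is coherently oriented, $S$ is not a boundary parallel annulus, and so it is essential. We always isotope $S$ to meet the JSJ tori of $X$ minimally. For each piece $Y$, the components of $S\cap Y$ are then essential in $Y$, and none is a disk. Hence
\[
0\le-\chi(S\cap Y)\le x.
\]
The \emph{class of $S$} on a component $T$ of $\partial Y$ is the class of $T\cap\partial(S\cap Y)$ in $H_1(T)$.

\begin{lemma}\label{seifert}
Let $Y$ be a Seifert piece of $X$, and let $T$ be a component of $\partial Y$. If $Y=Q$, assume that there is a Seifert piece on the other side of $T$. Let $c$ be the class of $S$ on $T$, and let $\varphi$ be the fiber slope on $T$ of any fibration of $Y$. Then
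\[
|c\cdot\varphi|\le 6x.
\]
\end{lemma}

\begin{proof}
Suppose first that $Y\ne Q$, so that $\chi(\mathcal B)\le -1/6$. A vertical component of $S\cap Y$ contributes nothing to $c\cdot\varphi$. A horizontal component of degree $k$ over $\mathcal B$ has Euler characteristic $k\chi(\mathcal B)$, and meets a fiber on $T$ in $k$ points. Summing gives
\begin{equation}\label{horizontal}
|c\cdot\varphi|\,|\chi(\mathcal B)|\le-\chi(S\cap Y)\le x.
\end{equation}
If $Y=Q$, then $c=t\lambda$ for an integer $t$. The adjacent piece is not $Q$, since $X$ has boundary. Its fiber slope $\psi$ differs from $\lambda$ by (J2). Therefore $|c\cdot\varphi|\le|t|\le|c\cdot\psi|\le6x$ by the first case.
\end{proof}

\section{Graphs}\label{graphs}

In this section $X$ is irreducible, and $S$ is a good $p$-Seifert surface other than a disk. Let $\Sigma\subset M$ be a sphere or torus meeting $N(K)$ in $n>0$ meridian disks, and put $P=\Sigma\cap X$. We say that $\Sigma$ meets $S$ \emph{essentially} if $P$ is transverse to $S$, each component of $\partial P$ meets $\partial S$ in exactly $p$ points, and no arc of $S\cap P$ is boundary parallel in $S$.

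\begin{lemma}\label{band}
Suppose that $\Sigma$ meets $S$ essentially.
\begin{enumerate}
\item If $\Sigma$ is a sphere and $p>6x$, then a meridian of $K$ bounds a M\"obius band in $X$.
\item If $\Sigma$ is a torus and $p>12x>0$, then $X$ contains a properly embedded M\"obius band, or a properly embedded annulus which has essential boundary curves and is not boundary parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is incompressible, we may remove the circles of $S\cap P$ that bound disks in $P$, without changing the arcs.

Put $m=n$ in case (1), and $m=2n+1$ in case (2). We claim that $m$ of the $pn/2$ arcs of $S\cap P$ are parallel in $S$. If $x>0$, the arcs fall into at most $3x$ parallel families, this being the number of edges in an ideal triangulation of $S$. So some family has at least $pn/6x$ members, and the claim follows. If $x=0$, then $S$ is an annulus, $p\ge2$, and all the arcs are parallel.

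We thus have a rectangle $[1,m]\times[0,1]\subset S$, with bottom and top on $\partial S$, in which the arcs of $S\cap P$ are $\alpha_j=\{j\}\times[0,1]$ for $j=1,\dots,m$. Label the components of $\partial P$ by $\Z/n$, in their order along $K$. The oriented curves of $\partial S$ all run the same way along $K$, and they traverse the bottom and top of the rectangle in opposite directions. We may therefore choose the labels so that, for a fixed $k$, the bottom end of $\alpha_j$ has label $j$ and the top end has label $k-j$. These two labels differ. Indeed, the ends of an arc have opposite signs as points of $\partial S\cap\partial P$, whereas all points with a given label have the same sign.

Consider the graph in $\Sigma$ whose vertices are the $n$ meridian disks and whose edges are the $\alpha_j$. It has no loops, each component has two vertices, and each vertex has valence at least two. In particular, each disk face has an even number of sides. The Euler characteristics of the faces sum to $\chi(\Sigma)-n+m$. In case (1) this is $2$, so there is a disk face. It is a bigon because every component of the graph is a $2$-cycle. In case (2) there are at least $n+1$ disk faces, with at most $4n+2$ sides in total, so again one is a bigon.

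Let $\alpha_i$ and $\alpha_j$, with $i<j$, be the sides of a bigon face. The face contains no circle of $S\cap P$, so its union $B$ with $[i,j]\times[0,1]$ is properly embedded in $X$. Either $j\equiv k-i$ or $j\equiv i\pmod n$. In the first event $B$ is a M\"obius band. In the second it is an annulus whose boundary curves, oriented in parallel, run $(j-i)/n$ and $-(j-i)/n$ times along $K$. This proves (2).

In case (1) we have $j-i<n$, so $B$ is a M\"obius band. Its boundary passes through the labels $i,i+1,\dots,j$ along the bottom, and $j,j-1,\dots,i$ along the top. Hence $\partial B$ lies in a meridional annulus of $\partial N(K)$. It is essential there, because an irreducible orientable manifold with boundary contains no projective plane. So $\partial B$ is a meridian.
\end{proof}

Tori to which the lemma applies are supplied by thin position. The following is due to Gabai \cite[\S4]{Gabai} in $S^3$, and was extended to general Heegaard splittings by Rieck \cite[\S6]{Rieck}.

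\begin{theorem}[Gabai, Rieck]\label{thin}
Let $X$ and $S$ be as above, with $M$ a lens space. If $K$ cannot be isotoped into a Heegaard torus, then after an isotopy some Heegaard torus meets $S$ essentially.
\end{theorem}

\section{Knots of hyperbolic type}\label{hyperbolic}

A knot $K$ in a closed manifold has \emph{hyperbolic type} if $X$ is irreducible and is not a solid torus, and its outer piece $Y$ is hyperbolic. We assume this throughout the section, and put $W=Y\cup N(K)$.

\subsection{The length of the meridian}

Expand the cusp of $Y$ at $K$ until it touches itself, ignoring any other cusps. Its boundary is a flat torus of area $A\ge\sqrt3$, by Adams \cite{Adams}. Let $\ell$ be the Euclidean length function on the first homology of this torus. The next estimate is well known; compare \cite{HRW}, and the sharper versions in \cite{Agol,Lackenby}.

\begin{lemma}\label{length}
Every good $p$-Seifert surface satisfies $pA\le 2\pi x\,\ell(\mu)$.
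\end{lemma}

\begin{proof}
The components of $F=S\cap Y$ are essential in $Y$, so they have negative Euler characteristic. An ideal triangulation of $F$ has $-2\chi(F)\le2x$ triangles. Straighten them by a proper homotopy to geodesic ideal triangles \cite[Lemma 4.1]{Agol}. The resulting surface has area at most $2\pi x$. For almost every $t>0$, it meets the horospherical torus at depth $t$ in the cusp in a cycle homologous to $\partial S$. This cycle has length at least $e^{-t}\ell(\partial S)$. By the coarea formula,
\[
2\pi x\ge\int_0^\infty e^{-t}\ell(\partial S)\,dt=\ell(\partial S).
\]
The parallelogram spanned by $\partial S$ and $\mu$ has area $pA$, so $pA\le\ell(\partial S)\ell(\mu)$.
\end{proof}

We quote the filling theorem of Hodgson and Kerckhoff \cite{HK1,HK2} in the form given by Futer, Purcell and Schleimer \cite[Theorem 5.17 and Corollary 6.13]{FPS}, which allows other cusps to remain unfilled.

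\begin{theorem}\label{filling}
Fill one cusp of a finite volume hyperbolic $3$-manifold along a slope $\mu$ whose normalized length $L=\ell(\mu)/\sqrt A$ is at least $7.823$. Then the result is hyperbolic. The core of the filling is isotopic to a geodesic of length less than $2\pi/(L^2-28.78)$, which has an embedded tube of radius at least $\arctanh(1/\sqrt3)>0.658$.
\end{theorem}

\begin{proposition}\label{margulis}
If $K$ has hyperbolic type and $\|K\|<1/80$, then $W$ is hyperbolic and $K$ is the core of a Margulis tube in $W$.
\end{proposition}

\begin{proof}
Take a good surface with $p>40x$. Lemma~\ref{length} gives $L^2>(20/\pi)^2\sqrt3>70$. So Theorem~\ref{filling} applies, and the core has length less than $2\pi/41.22<0.153$.
\end{proof}

\subsection{Lens spaces}

\begin{proposition}\label{notlens}
A knot of hyperbolic type in a lens space has $\|K\|\ge1/24$.
\end{proposition}

\begin{proof}
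There is no essential annulus in $X$, since after an isotopy it would meet $Y$ in essential annuli. Nor is there a properly embedded M\"obius band. Indeed, since $X$ is irreducible and is not a solid torus, the frontier of a neighborhood of such a band would be an essential annulus.

Suppose that $S$ is a good surface with $p>12x$. It is neither a disk nor an annulus, so $x>0$. A knot on a Heegaard torus is trivial or has Seifert fibered exterior, so Theorem~\ref{thin} applies to $K$. Now Lemma~\ref{band}(2) contradicts the first paragraph.
\end{proof}

\begin{remark}
The computer-assisted bound $A\ge2\sqrt3$ of \cite{GHMTY} gives a second proof, which avoids thin position. If $p>12x$, then Lemma~\ref{length} gives $\ell(\mu)>6.6$. By the $2\pi$ theorem \cite{BH}, $W$ has infinite fundamental group and incompressible boundary, so $M$ is not a lens space. We do not rely on this.
\end{remark}

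\section{General knots}\label{general}

\subsection{Reducible manifolds}

\begin{proof}[Proof of the Reducible Theorem]
By Lemma~\ref{prime}, it suffices to assume that $X$ is irreducible, $M$ is reducible and $\|K\|<1/12$, and to identify $(M,K)$. Take a good surface $S$ with $p>6x$. It is not a disk, for then $X$ would be a solid torus and $M$ would be $S^3$ or a lens space.

Choose an essential sphere $\Sigma$ meeting $K$ in the least possible number $n$ of points. Then $n$ is positive and even. The surface $P=\Sigma\cap X$ is incompressible, since a compression would give an essential sphere with smaller $n$. Make $\partial S$ meet $\partial P$ minimally, and remove the circles of $S\cap P$ that bound disks in $S$. An outermost boundary parallel arc in $S$ would now guide an isotopy of $\Sigma$ lowering $n$ by two. So $\Sigma$ meets $S$ essentially, and by Lemma~\ref{band}(1) a meridian bounds a M\"obius band $B\subset X$.

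Capping off $B$ gives a projective plane meeting $K$ once. Hence
\[
(M,K)=(M_1,K_1)\#(\RP^3,\RP^1),
\]
where the exterior $X_1$ of $K_1$ is $X$ cut along $B$. In particular, $X_1$ is irreducible.

Arrange that $\partial S$ meets $\partial B$ in $p$ points, all of the same sign. Then the $p/2$ arcs of $S\cap B$ are essential in $B$. They cut $B$ into disks, so any circles of $S\cap B$ can be removed. Cutting $S$ along the arcs gives a surface $S_1\subset X_1$ with
\[
\chi(S_1)=p/2-x>p/3.
\]
So $S_1$ has more than $p/3$ disk components. A meridian parallel to $\partial B$ meets every component of $S_1$, in a total of $p$ points of the same sign. Some disk therefore meets it once or twice. It follows that $X_1$ is a solid torus, and that $M_1=S^3$ or $(M_1,K_1)=(\RP^3,\RP^1)$. The first is impossible because $M$ is reducible.
\end{proof}

\subsection{Filling the outer piece}

The other four theorems all follow from the next proposition.

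\begin{proposition}\label{structure}
Let $K$ be a non-trivial knot in a closed irreducible manifold $M$. Suppose that $\|K\|<1/24$ and that $X$ is not a solid torus. Then $K$ is a cable of a knot $K_0$ with $\|K_0\|\le\|K\|$, whose exterior is irreducible and is not a solid torus. Moreover, if $Y_0$ is the outer piece of that exterior and $W=Y_0\cup N(K_0)$, then one of the following holds.
\begin{itemize}
\item[(H)] $K_0$ has hyperbolic type.
\item[(S)] $Y_0$ is Seifert fibered and $W$ is not a solid torus. Every fibration of $Y_0$ extends over $W$ with $K_0$ as a fiber. If $K_0\ne K$, this fiber has multiplicity at least $3$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{prime}, $X$ is irreducible. Let $Y$ be its outer piece. If $Y$ is hyperbolic, take $K_0=K$. Otherwise fix any fibration of $Y$, with fiber slope $\varphi$, and a good surface $S$ with $p>12x$.

We claim that $\mu\ne\varphi$. If $Y\ne Q$, this holds because $|\partial S\cdot\varphi|\le6x<p=|\partial S\cdot\mu|$, by Lemma~\ref{seifert}. If $Y=Q$, then $X=Q$. Here $\mu\ne\lambda$ because $\partial S$ is a multiple of $\lambda$, and $\mu\ne\lambda'$ because filling along $\lambda'$ gives the reducible manifold $\RP^3\#\RP^3$.

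So the fibration extends over $V=Y\cup N(K)$ with $K$ as a fiber. If $V$ is not a solid torus, then (S) holds with $K_0=K$.

Suppose that $V$ is a solid torus, with core $K_0$ and meridian $\mu_0$. Since $Y$ is neither a solid torus nor $T^2\times I$, the core is an exceptional fiber of some multiplicity $a\ge2$, and $K$ is an ordinary fiber. Thus $K$ is a cable of $K_0$ with winding number $a$. If $c$ is the class of $S$ on $\partial V$, then
\[
|\varphi\cdot\mu_0|=a,\qquad |c\cdot\mu_0|=ap.
\]
The exterior of $K_0$ is the union of the pieces of $X$ other than $Y$, so it is irreducible with incompressible boundary. It meets $S$ in an $ap$-Seifert surface of complexity at most $x$. As $x/2p$ can be taken arbitrarily close to $\|K\|$, we have $\|K_0\|\le\|K\|$. If $Y_0$ is hyperbolic, then (H) holds.

Otherwise let $\psi$ be the fiber slope on $\partial V$ of any fibration of $Y_0$, and put $d=|\psi\cdot\mu_0|$. By (J2), $\varphi\cdot\psi\ne0$. In $H_1(\partial V)\cong\Z^2$ we have the identity
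\[
(\varphi\cdot\psi)\,c+(\psi\cdot c)\,\varphi+(c\cdot\varphi)\,\psi=0.
\]
Intersect it with $\mu_0$, and apply Lemma~\ref{seifert} on both sides of $\partial V$. This gives
\[
ap\le a\,|c\cdot\psi|+d\,|c\cdot\varphi|\le 6x(a+d)<\tfrac12p(a+d).
\]
Hence $d>a\ge2$. So the fibration of $Y_0$ extends over $W$, and $K_0$ is a fiber of multiplicity $d\ge3$. Finally, $W$ is not a solid torus, since $Y_0$ would then be $T^2\times I$.
\end{proof}

In case (S), the knot $K$ is an ordinary fiber or a cable of an exceptional fiber of $W$. In case (H), if $\|K\|<1/80$, then Proposition~\ref{margulis} shows that $W$ is hyperbolic and that $K$ is a cable of the core of a Margulis tube. In both situations $W$ has incompressible boundary, as do the other pieces of the exterior of $K_0$. So \emph{the JSJ tori of that exterior are incompressible in $M$}. In particular, $W=M$ if $M$ is atoroidal.

When $Y_0=Q$, we give it the fibration over the disk. This choice has the following consequence in case (S).
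\begin{itemize}
\item[$(*)$] If the base of $W$ is $\RP^2$ with at most one cone point, then $K$ is an ordinary fiber.
\end{itemize}
For otherwise $K_0$ would be the only exceptional fiber, and $Y_0$ would be fibered as the circle bundle over the M\"obius band.

\subsection{Atoroidal manifolds}

\begin{proof}[Proof of the Lens Theorem]
Suppose that $\|K\|<1/24$. If $K$ is trivial or $X$ is a solid torus, then (2) holds. Otherwise apply Proposition~\ref{structure}. Case (H) is excluded by Proposition~\ref{notlens}, so (S) holds and $W=M$.

The base orbifold has finite cyclic fundamental group. It is therefore $S^2$ with at most two cone points, or $\RP^2$ with at most one. In the first case $M$ is a union of two fibered solid tori. Ordinary fibers and cables of exceptional fibers are isotopic into their common boundary, so (2) holds. In the second case $K$ is an ordinary fiber, by $(*)$. Take a one-sided simple curve in the base which passes through the image of $K$ and avoids any cone point. Its preimage is a Klein bottle, on which $K$ is non-separating and orientation-preserving. The lens spaces containing a Klein bottle are the $L(4k,2k-1)$, by \cite{BW}. So (3) holds.
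\end{proof}

In the remaining three theorems $M$ has no genus one Heegaard splitting, so $X$ is not a solid torus. We may assume that $K$ is non-trivial and that $\|K\|<1/80$. Then Proposition~\ref{structure} and the discussion after it apply.

\begin{proof}[Proof of the Hyperbolic Theorem]
Here $W=M$ is not Seifert fibered. So (H) holds, and gives (3).
\end{proof}

\begin{proof}[Proof of the Small SFS Theorem]
Here $W=M$ is not hyperbolic, so (S) holds. The fibration of $M$ is unique up to isomorphism, except that a prism manifold also fibers over $\RP^2$ with at most one cone point \cite[Theorem 2.3]{Hatcher}. If the base is $S^2$, then (3) holds, since an ordinary fiber is itself a cable of an exceptional one. If the base is $\RP^2$, then $(*)$ gives (4).
\end{proof}

\subsection{Toroidal manifolds}\label{toroidal}

\begin{proof}[Proof of the Toroidal Theorem]
Let $\mathcal T$ be the JSJ family of the exterior of $K_0$. It is incompressible in $M$, and it cuts $M$ into $W$ and the pieces other than $Y_0$.

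Suppose first that $W$ is neither $Q$ nor $T^2\times I$. Then $W$ is closed, or is hyperbolic, or has a unique fibration, which extends that of $Y_0$. So $\mathcal T$ satisfies (J1) and (J2) in $M$. Thus $W$ is a JSJ piece of $M$, and (3) or (4)(A) holds.

Neither $Q$ nor $T^2\times I$ has a fiber of multiplicity at least $3$. So in the two remaining cases $K=K_0$ is a fiber of $W$. Let $\varphi$ be the fiber slope of $Y_0$, and let $S$ be a good surface with $p>12x$.

\medskip
\noindent\textbf{Case A.} ($W=Q$) If (J2) holds in $M$ at $\partial W$, then $W$ is a JSJ piece and (4)(A) holds. Otherwise the adjacent piece $Y'$ has a fibration whose slope $\psi$ on $\partial W$ is $\lambda$ or $\lambda'$. Deleting $\partial W$ from $\mathcal T$ then leaves a family satisfying (J1) and (J2), so $W\cup Y'$ is a Seifert fibered JSJ piece of $M$. If $\varphi=\lambda$, then (4)(B) holds.

If instead $\varphi=\lambda'$, then $\psi=\lambda$ by (J2) for $X$. Let $m\le2$ be the multiplicity of $K$, and let $c$ be the class of $S$ on $\partial W$. In $H_1(W)$ we have $\lambda'=m[K]$ and $c=p[K]$, for suitable orientations. So $mc-p\lambda'$ is a multiple of $\lambda$. Applying Lemma~\ref{seifert} to $Y'$ gives the contradiction
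\[
p=m\,|c\cdot\lambda|\le12x.
\]

\noindent\textbf{Case B.} ($W=T^2\times I$) Now $K$ is a curve of slope $\varphi$ on a level torus. Let $-c_0$ and $c_1$ be the classes of $S$ on the two components of $\partial W$. In $H_1(W)=H_1(T^2)$ they satisfy
\begin{equation}\label{jump}
c_1-c_0=\pm p\varphi.
\end{equation}

Suppose that these components are different tori of $\mathcal T$. Delete one of them, so that $W$ becomes a collar of the other, $T$. The new family satisfies (J1), and satisfies (J2) except perhaps at $T$. If (J2) failed at $T$, the pieces on the two sides of $W$ would have a common fiber slope $\psi$. By (J2) for $X$ we have $\psi\ne\varphi$. Then \eqref{jump} and Lemma~\ref{seifert} would give
\[
p\le p\,|\varphi\cdot\psi|\le|c_0\cdot\psi|+|c_1\cdot\psi|\le12x,
\]
which is false. So $T$ is a JSJ torus of $M$. As $K$ is isotopic into $T$, either (3) or (4)(A) holds.

Suppose finally that the two components of $\partial W$ are glued to each other. Then $M$ is a torus bundle and $K$ lies on a fiber. The monodromy $f\in\mathrm{SL}(2,\Z)$ satisfies $fc_0=c_1$, and $f^{-1}\varphi\cdot\varphi\ne0$ by (J2) for $X$. Let $\tau$ be the trace of $f$, so that $(f^{-1}-1)(f-1)=2-\tau$. Apply $f^{-1}-1$ to \eqref{jump} and intersect with $\varphi$. This gives
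\[
|2-\tau|\,|c_0\cdot\varphi|=p\,|f^{-1}\varphi\cdot\varphi|\ge p>12x.
\]
The base of $Y_0$ is a pair of pants, so $|c_0\cdot\varphi|\le x$ by \eqref{horizontal}. Hence $|2-\tau|>12$. Thus $f$ is Anosov, and (5) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, \emph{The noncompact hyperbolic $3$-manifold of minimal volume}, Proc. Amer. Math. Soc. \textbf{100} (1987), 601--606.

\bibitem{Agol} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{$3$-manifold groups}, European Mathematical Society, 2015.

\bibitem{BH} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996), 809--833.

\bibitem{BW} G. Bredon and J. Wood, \emph{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

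\bibitem{CG} D. Calegari and C. Gordon, \emph{Knots with small rational genus}, Comment. Math. Helv. \textbf{88} (2013), 85--130; arXiv:0912.1843.

\bibitem{FPS} D. Futer, J. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GHMTY} D. Gabai, R. Haraway, R. Meyerhoff, N. Thurston and A. Yarmola, \emph{Hyperbolic $3$-manifolds of low cusp volume}, arXiv:2109.14570.

\bibitem{Gordon} C. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem{GL} C. Gordon and R. Litherland, \emph{Incompressible planar surfaces in $3$-manifolds}, Topology Appl. \textbf{18} (1984), 121--144.

\bibitem{GLL} J. Greene, S. Liang and J. Luecke, \emph{Genus zero simple knots}, arXiv:2611.13440.

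\bibitem{HRW} J. Hass, J. H. Rubinstein and S. Wang, \emph{Boundary slopes of immersed surfaces in $3$-manifolds}, J. Differential Geom. \textbf{52} (1999), 303--325.

\bibitem{Hatcher} A. Hatcher, \emph{Notes on basic $3$-manifold topology}, available from the author's web page.

\bibitem{HK1} C. Hodgson and S. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. \textbf{162} (2005), 367--421.

\bibitem{HK2} C. Hodgson and S. Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. \textbf{12} (2008), 1033--1090.

\bibitem{Jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{Lackenby} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{Lackenby2} M. Lackenby, \emph{Every knot has characterising slopes}, Math. Ann. \textbf{374} (2019), 429--446.

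\bibitem{McCoy} D. McCoy, \emph{Non-integer characterizing slopes and knot Floer homology}, arXiv:2309.01789.

\bibitem{NW} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem{Rieck} Y. Rieck, \emph{Heegaard structures of manifolds in the Dehn filling space}, Topology \textbf{39} (2000), 619--641.

\end{thebibliography}

\end{document}
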